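\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\oo}{\mathcal{O}}
\newcommand{\ww}{\omega}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sW}{\mathcal{W}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short proof of Max Noether's Theorem for integral curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
On a nonhyperelliptic complete integral curve with dualizing sheaf $\ww$, the maps $\Sym^nH^0(\ww)\to H^0(\ww^n)$ are onto for every $n\geq 1$. This is due to Max Noether for nonsingular curves, to Martins when the non-Gorenstein points are unibranch, and to Gagliardi and Martins in general. We give a short proof of the general statement from Serre duality and linear algebra. It works in any characteristic, involves no analysis of the singularities, and assumes neither the nonsingular nor the Gorenstein case.
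\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of any characteristic and $C$ is a complete integral curve over $k$, with arithmetic genus $g$ and dualizing sheaf $\ww$. Write $\ww^n$ for $\Sym^n\ww$ modulo torsion, and call $C$ \emph{hyperelliptic} when it admits a morphism of degree $2$ to $\pp^1$. For $C$ nonsingular and not hyperelliptic, Max Noether's Theorem \cite[p.\,117]{ACGH} says that the multiplication maps
$$
\Sym^n H^0(C,\ww)\longrightarrow H^0(C,\ww^n),\qquad n\geq 1,
$$
are onto.

The proof in \cite{ACGH} applies Castelnuovo theory to the canonical embedding, and it carries over to Gorenstein curves; see \cite{KM} for this and for the history. Martins \cite[Thm.\,3.7]{M} obtained the statement for curves whose non-Gorenstein points are unibranch. He starts from the Gorenstein case and resolves the other points one at a time. This requires a construction of products of differentials with prescribed values at the point, and separate arguments when the resolved curve has genus $0$, has genus $1$, or is hyperelliptic. Contiero, Feital and Martins \cite{CFM} allowed two branches. Gagliardi and Martins \cite{GM} simplified the combinatorial step and removed the restriction on branches, keeping the remaining local and global arguments of \cite{M} and \cite{CFM}.

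Here we prove the statement for all nonhyperelliptic integral curves (Theorem~\ref{thmmain}) by a direct method. It needs no semigroups of values, no partial normalizations, no general position theorem, and no prior knowledge of the canonical map. Divide $\ww$ by any nonzero global section, so that $H^0(\ww)$ becomes a space $W$ of rational functions containing $k$. If the theorem fails for $n=2$, duality provides a function which acts on $W/k$ as a nonzero, noninvertible endomorphism. Its kernel and image give subspaces $S,T\subset W$ with
$$
ST\subset W\qquad\text{and}\qquad \dim S+\dim T=g+1.
$$
So small a product forces $W$ to be spanned by a geometric progression, and in that case the theorem can be checked by hand. Progressions are treated in Section~\ref{secprog}. The duality argument is in Section~\ref{secmain}, along with the easier degrees $n\geq 3$.

Several ideas come from earlier work. Reduction modulo a section goes back to Castelnuovo, and we follow \cite{M} in regarding $\ww$ as a sheaf of functions. The two lemmas of Section~\ref{secprog} are known, and are proved here so that the whole argument is in view. The first, together with the idea of its proof, is due to Eisenbud, Harris, Koh and Stillman \cite[p.\,536]{EKS}. The second is a linear form of Vosper's Theorem; our proof combines the arguments of \cite[Lems.\,4,\,5]{BSZ} with a filtration by a valuation, as used in \cite{BCZ}. It stands in for the equality case of Clifford's Theorem on singular curves \cite[Thm.\,A]{EKS}. On nonsingular curves, Green and Lazarsfeld \cite{GL} derived Noether's Theorem from Clifford's by means of a rank $2$ extension, and Reider's proof \cite[\S 1]{Re} attaches an endomorphism to such an extension. Finally, the passage from a linear form killing a square to a multiplier preserving the space is familiar for self-dual codes, and is close to the theory of self-associated point sets \cite[\S 7]{EP}. What we add is that this passage can be made on the cokernel of an arbitrary section of $\ww$, whether or not $\ww$ is invertible, and that it yields the theorem for all integral curves at once.

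\section{A special case with an elementary argument}
\label{secprog}

We use the following standard facts; see \cite[III.7]{H} and \cite[Ch.\,IV]{S}. The sheaf $\ww$ is torsion free of rank $1$. There is an isomorphism $\tr:H^1(\ww)\to k$ such that, for every coherent sheaf $\sF$, the pairing
$$
\Hom(\sF,\ww)\times H^1(\sF)\longrightarrow H^1(\ww)\stackrel{\tr}{\longrightarrow}k
$$
is perfect. We refer to this as \emph{duality}. In particular $h^0(\ww)=g$ and $\chi(\ww)=g-1$.

Set $\oo:=\oo_C$ and $K:=k(C)$. A \emph{fractional ideal} is a nonzero coherent $\oo$-submodule of the constant sheaf $K$. A homomorphism between fractional ideals is multiplication by an element of $K$. If $\sF\subset\sG$ are fractional ideals, then $\sG/\sF$ has finite length, equal to $\chi(\sG)-\chi(\sF)$.

For $k$-subspaces $E,F\subset K$, let $EF$ be the span of the products $ef$ with $e\in E$ and $f\in F$. Powers $E^n$ are defined accordingly, with $E^0=k$. If $E$ is nonzero and finite dimensional, and $f\in K$, then
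\begin{equation}
\label{equeig}
fE\subset E\ \Longrightarrow\ f\in k,
\end{equation}
since multiplication by $f$ has an eigenvector in $E$ and $K$ is a field.

\emph{From now until Theorem~\ref{thmmain} we assume $g\geq 2$.}

\begin{dfn}
Choose any nonzero $x\in H^0(\ww)$ and identify $\ww$ with the fractional ideal $\sW:=\ww/x$. Its powers in $K$ form a chain $\oo=\sW^0\subset\sW\subset\sW^2\subset\cdots$. Set
$$
H_n:=H^0(\sW^n)\qquad\text{and}\qquad W:=H_1.
$$
Thus $H_0=k\subset W$ and $\dim W=g$.
\end{dfn}

The kernel of $\Sym^n\sW\to\sW^n$ is the torsion subsheaf, so $\ww^n\cong\sW^n$. Hence Noether's statement in degree $n$ reads $W^n=H_n$.

\begin{lemma}
\label{lemgen}
The sheaf $\sW$ is generated by $W$.
\end{lemma}

\begin{proof}
Let $\sF\subset\sW$ be the subsheaf generated by $W$, so $H^0(\sF)=W$. If $f\sF\subset\sW$ then $fW\subset W$, and $f\in k$ by (\ref{equeig}). Thus $\Hom(\sF,\sW)=k$, and $h^1(\sF)=1$ by duality. Therefore $\chi(\sF)=g-1=\chi(\sW)$ and $\sF=\sW$.
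\end{proof}

\begin{dfn}
A \emph{progression} is a subspace of $K$ of the form
$$
yL^m=\langle y,yt,\ldots,yt^m\rangle,
$$
where $y\in K^*$, $m\geq 0$, and $L=\langle 1,t\rangle$ with $t\in K\setminus k$. Its dimension is $m+1$.
\end{dfn}

\begin{lemma}
\label{lemvos}
Let $S,T\subset K$ be subspaces of finite dimension at least $2$. If
$$
\dim ST\leq\dim S+\dim T-1,
$$
then equality holds and $ST$ is a progression.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $L=\langle 1,t\rangle$ with $t\notin k$, and let $E\subset K$ be nonzero and finite dimensional. We claim that $\dim LE\geq\dim E+1$, and that equality implies $E=yL^m$ for some $y$ and $m$.

The inequality follows from (\ref{equeig}). For the second assertion we use induction on $\dim E$, the case $\dim E=1$ being clear. If $\dim E\geq 2$ and $\dim(E+tE)=\dim E+1$, then $E':=E\cap t^{-1}E$ has dimension $\dim E-1>0$. As $LE'\subset E$, the inequality gives $LE'=E$. By induction $E'=yL^{m-1}$, and so $E=yL^m$.

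\smallskip
\noindent\emph{Step 2.} Let $v$ be the valuation at a nonsingular point of $C$. The elements of $T$ with value greater than $\min v(T)$ form a hyperplane $T'\subset T$. The value $\min v(S)+\min v(T)$ is attained on $ST$ but not on $ST'$, so $\dim ST'\leq\dim S+\dim T'-1$. Repeating this as often as needed, we reach a $2$-dimensional subspace $uL\subset T$, with $L=\langle 1,t\rangle$, such that $\dim LS\leq\dim S+1$. By Step 1, $S=yL^m$ with $m=\dim S-1\geq 1$.

Now the $m$ inclusions
$$
T\subset LT\subset\cdots\subset L^mT=y^{-1}ST
$$
are strict by Step 1, while $\dim ST\leq\dim T+m$. Hence $\dim LT=\dim T+1$, and Step 1 gives $T=zL^l$ with $l=\dim T-1$. So $ST=yzL^{m+l}$.
\end{proof}

\begin{thm}
\label{thmprog}
If $C$ is nonhyperelliptic and $W$ is a progression, then $W^n=H_n$ for all $n\geq 1$.
\end{thm}

\begin{proof}
Write $W=yL^{g-1}$ with $L=\langle 1,t\rangle$. Replacing $t$ by $1/(t-c)$, with $c\in k$, only divides $L$ by $t-c$. So, after changing $y$, we may assume that the poles of $t$ on the normalization of $C$ lie over nonsingular points. Let $D$ be the divisor of poles of $t$, and set $e:=\deg D=[K:k(t)]$ and $\sL:=\oo+\oo t$.

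By Lemma~\ref{lemgen} we have $\sW=y\sL^{g-1}$. So $\sL^{g-1}/\oo$ has length $\chi(\ww)-\chi(\oo)=2g-2$. The nonsingular points contribute $e(g-1)$ to this length. If $e\geq 2$, it follows that $e=2$ and that the singular points contribute nothing. Then $t\in\sL_P^{g-1}=\oo_P$ at each singular point $P$, so $t$ defines a morphism $C\to\pp^1$ of degree $2$, which is excluded.

Therefore $e=1$ and $K=k(t)$. A global section of $\sL^m$ is then a rational function of $t$ with poles bounded by $mD$, that is, a polynomial of degree at most $m$. Thus $H^0(\sL^m)=L^m$. Taking $m=n(g-1)$ and multiplying by $y^n$, we get $H_n=W^n$.
\end{proof}

\section{The general case with a duality argument (Main Theorem)}
\label{secmain}

Fix an affine open set $U\subset C$ containing the finite support of $\sW/\oo$, and set
$$
R:=\Gamma(U,\oo)\qquad\text{and}\qquad I_n:=\Gamma(U,\sW^n).
$$
By Lemma~\ref{lemgen} we have $I_n=RW^n$. In particular $I_0=R$, and $I_n=WI_{n-1}$ for $n\geq 1$. At a point outside $U$, all the $\sW^n$ have the same stalk as $\oo$. Hence, for $n\geq 1$,
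\begin{equation}
\label{equcap}
H_n\cap I_{n-1}=H_{n-1},
\end{equation}
and $I_n/I_{n-1}$ is the finite dimensional space $H^0(\sW^n/\sW^{n-1})$. Since $H_{n-1}\subset WH_{n-1}\subset H_n$, it follows from (\ref{equcap}) that
\begin{equation}
\label{equred}
H_n\subset WH_{n-1}+I_{n-1}\ \Longrightarrow\ H_n=WH_{n-1}.
\end{equation}

\begin{dfn}
For $n\geq 1$, the connecting homomorphism of the sequence
\begin{equation}
\label{equseq}
0\longrightarrow\sW^{n-1}\longrightarrow\sW^n\longrightarrow\sW^n/\sW^{n-1}\longrightarrow 0
\end{equation}
gives a linear map $\delta_n:I_n\to H^1(\sW^{n-1})$ with kernel $H_n+I_{n-1}$. Set
$$
\rho:=\tr\circ\,\delta_2:I_2\longrightarrow k,\qquad\text{so that}\qquad\ker\rho=H_2+I_1.
$$
\end{dfn}

One may think of $\rho(f)$ as the sum of the residues of $fx$ at the points of $U$, though we will not need this description.

\begin{lemma}
\label{lemdual}
The following hold.
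\begin{enumerate}
\item[(i)] If $f\in I_1$ and $\rho(fW)=0$, then $f\in W+R$.
\item[(ii)] If $f\in I_2$ and $\rho(fR)=0$, then $f\in I_1$.
\item[(iii)] If $u\in W\setminus k$, then $\rho(uI_1)\neq 0$.
\item[(iv)] If $n\geq 3$, then $I_n=H_n+I_{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplication by $w\in W$ maps the sequence (\ref{equseq}) for $n=1$ to the one for $n=2$. So, for $f\in I_1$, the number $\rho(fw)$ is the duality pairing of $w\in\Hom(\oo,\sW)$ with $\delta_1(f)\in H^1(\oo)$. If it vanishes for all $w$, then $f\in\ker\delta_1=W+R$. This is (i).

Next let $\sF\supsetneq\sW$ be a fractional ideal. If $h\sF\subset\sW$, then $hW\subset W$, so $h\in k$ by (\ref{equeig}), and then $h=0$ because $\sF\not\subset\sW$. By duality,
\begin{equation}
\label{equvan}
H^1(\sF)=0\quad\text{whenever}\quad\sF\supsetneq\sW.
\end{equation}
Given $f\in I_2\setminus I_1$, apply this to the fractional ideal $\sF$ between $\sW$ and $\sW^2$ with $\Gamma(U,\sF)=I_1+fR$. The connecting map $(I_1+fR)/I_1\to H^1(\sW)$, which is induced by $\delta_2$, is then onto. So $\rho(fR)\neq 0$, which proves (ii).

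If $u\in W\setminus k$, then (\ref{equeig}) gives $w\in W$ with $uw\notin W$. As $uw\in H_2$, we get $uw\notin I_1$ from (\ref{equcap}). So $\rho(uwR)\neq 0$ by (ii), and (iii) follows.

Such a $u$ exists because $g\geq 2$, so the last paragraph also shows that $\sW^2\neq\sW$. For $n\geq 3$ we then have $H^1(\sW^{n-1})=0$ by (\ref{equvan}). Thus $\delta_n=0$, which is (iv).
\end{proof}

\begin{lemma}
\label{lemtwo}
If $W^2\neq H_2$, then $W$ is a progression.
\end{lemma}

\begin{proof}
\emph{Step 1.} There is $a\in R$ such that
\begin{equation}
\label{equaaa}
\rho(aW^2)=0\qquad\text{and}\qquad\rho(aH_2)\neq 0.
\end{equation}

Indeed, as $a$ runs over $R$, the forms $f\mapsto\rho(af)$ make up a subspace of the dual of $I_2/I_1$. By Lemma~\ref{lemdual}(ii), their only common zero in $I_2/I_1$ is $0$. As $I_2/I_1$ is finite dimensional, they fill up the whole dual. By (\ref{equred}) we have $H_2\not\subset W^2+I_1$, so one of these forms vanishes on $W^2$ and not on $H_2$.

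\smallskip
\noindent\emph{Step 2.} We can choose $a$ so that it induces an endomorphism of $(W+R)/R$ which is neither zero nor invertible.

For $w\in W$ we have $aw\in I_1$ and $\rho(awW)=0$. So $aW\subset W+R$ by Lemma~\ref{lemdual}(i), and multiplication by $a$ induces an endomorphism $\alpha$ of $(W+R)/R$. By (\ref{equcap}) this space is $W/k$, of dimension $g-1\geq 1$. Since $W^2\subset H_2\subset\ker\rho$, adding a constant to $a$ does not affect (\ref{equaaa}). Subtracting an eigenvalue, we may thus assume that $\alpha$ is not invertible. If $\alpha$ were zero, we would have $aW\subset R$ and hence $aI_2=aRW^2\subset RW=I_1\subset\ker\rho$, against (\ref{equaaa}).

\smallskip
\noindent\emph{Step 3.} Let $S,T\subset W$ be the preimages of the kernel and of the image of $\alpha$. By Step 2 both have dimension at least $2$, and
$$
\dim S+\dim T=(g-1)+2=g+1.
$$
By definition $aS\subset R$ and $T\subset aW+R$, so
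$$
ST\subset (aS)W+RS\subset RW=I_1.
$$
Also $ST\subset H_2$. So (\ref{equcap}) gives $ST\subset W$, and $\dim ST\leq g=\dim S+\dim T-1$. By Lemma~\ref{lemvos}, $ST$ is a progression of dimension $g$, and hence it equals $W$.
\end{proof}

\begin{lemma}
\label{lemhigh}
If $g\geq 3$, then $H_n=WH_{n-1}$ for all $n\geq 3$.
\end{lemma}

\begin{proof}
By (\ref{equred}) it is enough to show that $I_n=WH_{n-1}+I_{n-1}$. For $n\geq 4$, Lemma~\ref{lemdual}(iv) gives
$$
I_n=WI_{n-1}=W(H_{n-1}+I_{n-2})=WH_{n-1}+I_{n-1}.
$$

For $n=3$, let $\phi$ be a linear form on $I_3$ which vanishes on $WH_2+I_2$. We must show that $\phi=0$. For each $w\in W$, the form $f\mapsto\phi(wf)$ on $I_2$ vanishes on $H_2+I_1=\ker\rho$. So there is a linear map $c:W\to k$ with
$$
\phi(wf)=c(w)\rho(f)\qquad\text{for all } w\in W,\ f\in I_2.
$$
As $g\geq 3$, the kernel of $c$ contains a nonconstant $u$. For $w\in W$ and $h\in I_1$ we then have
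$$
c(w)\rho(uh)=\phi(wuh)=c(u)\rho(wh)=0.
$$
By Lemma~\ref{lemdual}(iii) we can choose $h$ with $\rho(uh)\neq 0$. Hence $c=0$, and $\phi$ vanishes on $WI_2=I_3$.
\end{proof}

\begin{thm}
\label{thmmain}
For every nonhyperelliptic complete integral curve $C$ over $k$ and every $n\geq 1$, the multiplication map
$$
\Sym^n H^0(C,\ww)\longrightarrow H^0(C,\ww^n)
$$
is onto.
\end{thm}

\begin{proof}
If $g=0$, then $C\cong\pp^1$ and the target is zero. If $g=1$, a nonzero section $\oo\to\ww$ is an isomorphism because $\chi(\oo)=\chi(\ww)$, and the map is again onto. So let $g\geq 2$.

If $W$ is a progression, Theorem~\ref{thmprog} applies. Suppose it is not. Then $g\geq 3$, since every $2$-dimensional subspace of $K$ is a progression. Lemma~\ref{lemtwo} gives $H_2=W^2$, and Lemma~\ref{lemhigh} gives $H_n=WH_{n-1}=W^n$ for $n\geq 3$ by induction.
\end{proof}

\begin{rem}
Rosenlicht \cite[Thm.\,17]{R} proved that the canonical model of a nonhyperelliptic curve $C$ maps to $C$ by a birational morphism. Martins \cite[Rem.\,2.8]{M} observed that this can be deduced from Noether's statement. We have used neither Rosenlicht's theorem nor the local computations behind it, so Theorem~\ref{thmmain} leads to a short proof of that result as well.
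\end{rem}

\end{document}
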